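\documentstyle[osa,manuscript]{revtex}

\begin{document}
\title{THE MINIMUM WIDTH OF ONE- AND TWO-DIMENSIONAL VECTOR SOLITONS IN NON-KERR MEDIA}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bright (1+1)D and (2+1)D spatial solitons of the full Maxwell equations are
considered without assumptions about their polarization or symmetry. An
explicit lower limit on their width is proved for lossless local media with a
positive bounded permittivity. Such a limit was conjectured by Gisin and
Malomed from TE and TM solutions of two models. It is controlled by the largest
excess $M$ of the permittivity $\varepsilon(I)$ over its mean value on $[0,I]$.
In $d$ transverse dimensions, the rms radius is at least
$(\lambda/2\pi)\sqrt{d/(2M)}$, up to an explicit nonparaxial factor, and the
coefficient is optimal for both $d=1$ and $d=2$. A cutoff of the propagation
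constant, at which the width must diverge, is established for all polarizations
in saturable media and, in the (2+1)D case, in media with weak competing
nonlinearities. The divergence is not universal: a strong cubic-quintic
nonlinearity supports a TM family which terminates at a finite width.
\end{abstract}

\section{Introduction}

A self-trapped beam whose size is comparable to the vacuum wavelength $\lambda$
carries appreciable longitudinal fields. It must be described by the Maxwell
equations (ME), rather than by the nonlinear Schr\"{o}dinger (NLS) equation. For
the Kerr nonlinearity, narrow transverse-electric (TE) and transverse-magnetic
(TM) solitons were studied in Refs. \cite{Granot,Ciattoni}, and circularly and
linearly polarized ones were recently computed in Refs. \cite{Ruban}. At
subwavelength sizes the Kerr correction to the index is not small, and its
saturation has to be taken into account.

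Gisin and Malomed \cite{GM} did so for the cubic-quintic (CQ) and saturable
models. Using the known TE solutions and numerically found TM ones, they
concluded that the width has a positive minimum, and that it diverges at a
critical propagation constant beyond which there are no solitons. They
conjectured that both properties are shared by all non-Kerr media. Their analysis
does not give the minimum for other nonlinearities. Nor does it include
hybrid polarizations, although in the (2+1)D geometry TE and TM beams are rings,
while bell-shaped beams are hybrid.

The rigorous theory of solitons of ME has concentrated on their existence
\cite{Stuart,Mederski}. For the scalar saturable NLS equation, bounds on the
(1+1)D half-width \cite{Geisler} and on the propagation constant \cite{Saut} are
available. For linear waveguides, it is known that the core index limits the
propagation constant \cite{Bonnet}, and the uncertainty relation for the magnetic
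field has been used to limit the mode size \cite{Arbabi}. Such arguments give a
coarse estimate for solitons too [Eq. (\ref{coarse}) below], but they
ignore the fact that a soliton must induce its own waveguide. We are not aware of
an optimal bound for solitons of ME.

Our aim is to obtain one, for all polarizations and nonlinearities at once. For
an intensity-dependent permittivity $\varepsilon(I)$, define
\begin{equation}
G(I)=\frac{1}{I}\int_{0}^{I}\varepsilon(J)\,dJ,\qquad
M=\sup_{I}\,[\varepsilon(I)-G(I)].  \label{M}
\end{equation}
We will prove that, if $0<\varepsilon_{-}\leq\varepsilon\leq\varepsilon_{+}$,
the rms radius of the energy distribution in any soliton with $d=1$ or $2$
transverse dimensions satisfies
\begin{equation}
R\geq\frac{\lambda}{2\pi}\sqrt{\frac{d}{2M}}
\left[\sqrt{\frac{\varepsilon_{-}}{\varepsilon_{+}}}
\left(1-\frac{dM}{2\varepsilon_{-}}\right)
-\frac{M}{\sqrt{2}\,\varepsilon_{-}}\right].  \label{headline}
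\end{equation}
The bracket tends to $1$ as $\varepsilon_{+}/\varepsilon_{-}\rightarrow1$, and
the factor in front of it cannot be increased. A more general form of the
inequality covers polarization-dependent responses and gives a positive limit at
any contrast. This proves the first part of the conjecture for bounded
permittivities. The second part turns out to be true in broad classes of media,
but false in general.

In section 2, we derive exact integral relations from ME. Section 3 treats the
(1+1)D TE case, where a necessary and sufficient condition for a minimum width
can be given. The general bound is proved in section 4, and solitons approaching
it are constructed in section 5. Section 6 deals with the cutoff.

\section{Equations for an arbitrary polarization}

We write the real electric field as
${\cal E}={\rm Re}\,({\bf E}e^{i\Phi})$, with $\Phi=\beta z-\omega t$, and
similarly for the magnetic field and the induction. The complex amplitudes depend
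on $x$ if $d=1$, and on $x,y$ if $d=2$. Lengths are measured in units of
$\lambda/2\pi$ unless $\lambda$ is displayed, and $n=\beta c/\omega>0$. Then ME
read
\begin{equation}
\nabla\times{\bf E}=i{\bf H},\qquad\nabla\times{\bf H}=-i{\bf D},\qquad
\nabla\equiv\nabla_{\perp}+in\hat{\bf z}.  \label{ME}
\end{equation}
A {\it soliton} is any nonzero solution with continuously differentiable,
square-integrable ${\bf E}$ and ${\bf H}$. Integrals are taken over the cross
section, and $\|{\bf f}\|^{2}=\int|{\bf f}|^{2}$. All integrations by parts below
are justified by inserting a smooth cutoff and letting its radius tend to
infinity.

The medium is uniform, local and lossless. That is, there is a real $C^{1}$
potential $F({\bf E})$, independent of the overall phase of ${\bf E}$, with
$F(0)=0$ and $dF=2\,{\rm Re}\,({\bf D}^{*}\cdot d{\bf E})$. Positivity and
boundedness of the permittivity are expressed by
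\begin{equation}
\varepsilon_{-}|{\bf E}_{j}|^{2}\leq{\rm Re}\,({\bf E}_{j}^{*}\cdot{\bf D}_{j}),
\qquad
|{\bf D}_{j}|^{2}\leq\varepsilon_{+}{\rm Re}\,({\bf E}_{j}^{*}\cdot{\bf D}_{j}),
\qquad j=\perp,z.  \label{hyp}
\end{equation}
These conditions are needed only for the fields present in the beam and their
multiples $\tau{\bf E}$, $0\leq\tau\leq1$. Suprema over ${\bf E}$ or $I$ refer to
the range in which they are imposed.

Any continuous function $\varepsilon(I)$ with values in
$[\varepsilon_{-},\varepsilon_{+}]$ generates two standard examples.

(A) The permittivity depends on $I=|{\bf E}|^{2}$. Then
${\bf D}=\varepsilon{\bf E}$ and $F=GI$.

(B) The response is $\varepsilon(I){\cal E}$ with $I={\cal E}^{2}$, and only its
fundamental harmonic is kept, as in Ref. \cite{GM}. Then $F=2\,\overline{GI}$,
the bar denoting the average over $\Phi$. Here
${\rm Re}\,({\bf E}_{j}^{*}\cdot{\bf D}_{j})=2\,\overline{\varepsilon{\cal E}_{j}^{2}}$,
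and $|{\bf D}_{j}|^{2}\leq2\,\overline{\varepsilon^{2}{\cal E}_{j}^{2}}$ by
Bessel's inequality, so that Eq. (\ref{hyp}) holds.

The models of Ref. \cite{GM} are
\begin{equation}
\varepsilon_{\rm CQ}=\varepsilon_{0}+\varepsilon_{2}I-\varepsilon_{4}I^{2},
\qquad
\varepsilon_{\rm sat}=\varepsilon_{0}+
\frac{\varepsilon_{2}I}{1+(\varepsilon_{4}/\varepsilon_{2})I}.  \label{models}
\end{equation}
For them, $M\varepsilon_{4}/\varepsilon_{2}^{2}$ equals, respectively, $3/32$ and
$\max_{t}[t^{-1}\ln(1+t)-(1+t)^{-1}]\approx0.216$.

With ${\bf g}={\bf H}_{\perp}\times\hat{\bf z}$, the transverse parts of Eqs.
(\ref{ME}) are
\begin{equation}
{\bf g}=n{\bf E}_{\perp}+i\nabla_{\perp}E_{z},\qquad
{\bf D}_{\perp}=n{\bf g}-i\hat{\bf z}\times\nabla_{\perp}H_{z}.  \label{trans}
\end{equation}
The longitudinal parts and the divergence conditions are
\begin{eqnarray}
&&{\rm curl}\,{\bf E}_{\perp}=iH_{z},\qquad
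{\rm curl}\,{\bf H}_{\perp}={\rm div}\,{\bf g}=-iD_{z},  \nonumber\\
&&{\rm div}\,{\bf H}_{\perp}=-inH_{z},\qquad
{\rm div}\,{\bf D}_{\perp}=-inD_{z},  \label{long}
\end{eqnarray}
where curl and div act in the transverse plane. Set
\[
P={\rm Re}\int{\bf E}_{\perp}^{*}\cdot{\bf g},\qquad
a={\rm Re}\int E_{z}^{*}D_{z},\qquad b=\|H_{z}\|^{2}.
\]
Multiplying the two equations (\ref{trans}) by ${\bf g}^{*}$ and
${\bf E}_{\perp}^{*}$, respectively, and integrating by parts with the help of
Eqs. (\ref{long}), we obtain relations familiar for linear waveguides \cite{Haus},
\begin{equation}
\|{\bf H}_{\perp}\|^{2}=nP+a,\qquad
{\rm Re}\int{\bf E}_{\perp}^{*}\cdot{\bf D}_{\perp}=nP+b.  \label{power}
\end{equation}
Hence
\begin{equation}
N\equiv\|{\bf H}\|^{2}={\rm Re}\int{\bf E}^{*}\cdot{\bf D}=nP+a+b.  \label{N}
\end{equation}
Further, since $\nabla\cdot{\bf H}=0$, Parseval's theorem gives
$\|\nabla_{\perp}{\bf H}\|^{2}+n^{2}N=\|{\bf D}\|^{2}\leq\varepsilon_{+}N$, i.e.,
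\begin{equation}
\|\nabla_{\perp}{\bf H}\|^{2}\leq(\varepsilon_{+}-n^{2})N.  \label{coarse}
\end{equation}
In particular, $n^{2}<\varepsilon_{+}$.

The property that distinguishes a soliton from a mode of a fixed waveguide is the
absence of external forces. The averaged stress tensor is, up to a factor,
\[
T_{ij}={\rm Re}\,(E_{i}^{*}D_{j}+H_{i}^{*}H_{j})
-\frac{1}{2}\delta_{ij}(F+|{\bf H}|^{2}).
\]
It does not depend on $z$, and its divergence is
\[
{\rm Re}\,[(\nabla\times{\bf E})^{*}\times{\bf D}
+(\nabla\times{\bf H})^{*}\times{\bf H}]
={\rm Re}\,[-2i\,{\rm Re}\,({\bf H}^{*}\times{\bf D})]=0.
\]
Multiplying the $x$-component of this equation by $x$ and integrating, we get
$\int T_{xx}=0$. Likewise, $\int T_{yy}=0$ if $d=2$, and the sum of the two
relations is $2N-a-b=\int F+N$. If $d=1$, Eqs. (\ref{trans}) give $D_{x}=ng_{x}$
and $-H_{x}=g_{y}=nE_{y}$, so that $\int T_{xx}=0$ becomes $2nP=\int F+N$. By
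Eq. (\ref{N}), in both cases
\begin{equation}
a+b=\frac{d}{2}\int\left[{\rm Re}\,({\bf E}^{*}\cdot{\bf D})-F\right].
\label{virial}
\end{equation}
This is the counterpart of the Derrick--Pohozaev identity \cite{Derrick} for ME.
It limits the weight of the longitudinal components:
\begin{equation}
\theta\equiv\frac{a+b}{N}\leq\nu\equiv\frac{d}{2}\sup_{{\bf E}\neq0}
\left[1-\frac{F}{{\rm Re}\,({\bf E}^{*}\cdot{\bf D})}\right].  \label{nu}
\end{equation}
Integration of $dF$ along a ray shows that $F\geq\varepsilon_{-}|{\bf E}|^{2}$,
while ${\rm Re}\,({\bf E}^{*}\cdot{\bf D})\leq\varepsilon_{+}|{\bf E}|^{2}$.
Therefore,
\begin{equation}
\nu\leq\frac{d}{2}\left(1-\frac{\varepsilon_{-}}{\varepsilon_{+}}\right)<1,
\qquad\mbox{and}\qquad
\nu\leq\frac{dM}{2\varepsilon_{-}}\quad\mbox{in cases (A), (B)}.  \label{nubound}
\end{equation}

\section{The transverse-electric case}

The role of $M$ is seen most directly for (1+1)D TE solitons, with a real field
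$E_{y}=E(x)$. In this section, $\varepsilon$ need not be bounded. We use law (A);
in case (B), $\varepsilon(I)$ should be replaced by
$2\,\overline{\varepsilon(I\cos^{2}\Phi)\cos^{2}\Phi}$. The equation
$E^{\prime\prime}=(n^{2}-\varepsilon)E$ has the first integral
$(E^{\prime})^{2}=(n^{2}-G)E^{2}$. Thus a soliton with the peak intensity $I_{0}$
has $n^{2}=G(I_{0})$, and the FWHM of its intensity is
\begin{equation}
W_{1/2}=\int_{I_{0}/2}^{I_{0}}\frac{dI}{I\sqrt{G(I_{0})-G(I)}}.  \label{FWHM}
\end{equation}
Since $IG^{\prime}=\varepsilon-G\leq M$, we have
$G(I_{0})-G(I)\leq M\ln(I_{0}/I)$, whence $W_{1/2}\geq2\sqrt{(\ln2)/M}$. This is
the width of the Gaussian soliton of the logarithmic medium \cite{log}. The bound
is approached for $\varepsilon=\varepsilon_{0}+M\ln(1+I)$ as
$I_{0}\rightarrow\infty$, because here $\varepsilon-G=M[1-I^{-1}\ln(1+I)]$.

There is a converse for nondecreasing $\varepsilon(I)$. In that case
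$I(\varepsilon-G)$, whose differential is $I\,d\varepsilon$, is nondecreasing too.
Choose $I_{1}$ with $m_{1}\equiv\varepsilon(I_{1})-G(I_{1})>0$. A soliton with
$I_{0}=2I_{1}$ then exists, and $G(I_{0})-G(I)\geq m_{1}(I_{1}/I-1/2)$ for
$I_{1}\leq I\leq I_{0}$. Equation (\ref{FWHM}) yields
$W_{1/2}\leq\pi/\sqrt{2m_{1}}$. Optimizing over $I_{1}$, we find that
{\em in every self-focusing medium}
\begin{equation}
\frac{\sqrt{\ln2}}{\pi}\,\frac{\lambda}{\sqrt{M}}\leq\inf W_{1/2}\leq
\frac{1}{2\sqrt{2}}\,\frac{\lambda}{\sqrt{M}},  \label{TE}
\end{equation}
the coefficients being $0.265$ and $0.354$. The TE width therefore has a positive
lower limit {\em if and only if} $M<\infty$. Some restriction on the medium is
thus necessary in the conjecture: even the slowly growing
$\varepsilon=\varepsilon_{0}+\ln^{2}(1+I)$ admits arbitrarily narrow solitons.

The lower bound can be tested on the CQ model (B), for which the effective TE
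value is $M=27\varepsilon_{2}^{2}/(320\varepsilon_{4})$. The exact soliton has
\[
W_{1/2}=(2Ms)^{-1/2}\,{\rm arccosh}\left[2+(1-s)^{-1/2}\right],\qquad
s=(n^{2}-\varepsilon_{0})/(2M),
\]
with a minimum at $s\approx0.80$. The minimum equals
$0.919\,\lambda\sqrt{\varepsilon_{4}}/\varepsilon_{2}$ (the coefficient $0.825$
printed in Ref. \cite{GM} does not agree with this solution). The general bound
gives the coefficient $0.912$, which is within $1\%$ of the exact one.

\section{Narrow spatial solitons with an arbitrary polarization}

Following Ref. \cite{GM}, we measure the size of a vector soliton by means of the
density $Q={\rm Re}\,({\bf E}^{*}\cdot{\bf D})+|{\bf H}|^{2}$, for which
$\int Q=2N$. Let $r$ be the transverse distance from an arbitrary point, and
\[
R^{2}=\frac{1}{2N}\int r^{2}Q,\qquad W=\frac{1}{2N}\int rQ.
\]
Here $W$ is the average half-width used in Ref. \cite{GM}. The same moments of
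$|{\bf H}|^{2}/N$ will be called $R_{H}$ and $W_{H}$.

The divergence and curl of ${\bf H}_{\perp}$ are given by Eqs. (\ref{long}) in
terms of the longitudinal fields. By Parseval's theorem, Eq. (\ref{hyp}), and
$n^{2}<\varepsilon_{+}$,
\[
\|\nabla_{\perp}{\bf H}_{\perp}\|^{2}=n^{2}b+\|D_{z}\|^{2}
\leq\varepsilon_{+}(a+b)=\varepsilon_{+}\theta N.
\]
Also, $\|{\bf H}_{\perp}\|^{2}=N-b\geq(1-\theta)N>0$. Hence $\theta>0$, and
\begin{equation}
K^{2}\equiv\frac{\|\nabla_{\perp}{\bf H}_{\perp}\|^{2}}{\|{\bf H}_{\perp}\|^{2}}
\leq\frac{\varepsilon_{+}\theta}{1-\theta}.  \label{K}
\end{equation}

For any vector function ${\bf f}$, set
$K_{f}=\|\nabla_{\perp}{\bf f}\|/\|{\bf f}\|$. Averages with the density
$|{\bf f}|^{2}/\|{\bf f}\|^{2}$ obey
\begin{equation}
\langle r^{2}\rangle^{1/2}\geq\frac{d}{2K_{f}},\qquad
\langle r\rangle\geq\frac{c_{d}}{K_{f}},\qquad
c_{1}=\sqrt{\frac{\pi}{8e}},\quad c_{2}=\sqrt{\frac{2}{e}}.  \label{unc}
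\end{equation}
The first inequality is Heisenberg's. The second follows from Stam's inequality
\cite{Stam}, $e^{2S/d}\geq\pi ed/(2K_{f}^{2})$, for the entropy $S$ of the
density. Indeed, at fixed $\langle r\rangle$ the entropy is largest for a density
exponential in $r$, so that $e^{S}\leq2e\langle r\rangle$ for $d=1$, and
$e^{S}\leq\pi e^{2}\langle r\rangle^{2}/2$ for $d=2$. Applying Eqs. (\ref{unc}) to
${\bf H}_{\perp}$, we obtain
\begin{equation}
R_{H}\geq R_{*}(\theta)\equiv\frac{d\,(1-\theta)}{2\sqrt{\varepsilon_{+}\theta}},
\qquad
W_{H}\geq W_{*}(\theta)\equiv
\frac{c_{d}(1-\theta)^{3/2}}{\sqrt{\varepsilon_{+}\theta}}.  \label{RH}
\end{equation}

It remains to include the electric energy. From $Q\geq|{\bf H}|^{2}$ we get
$R\geq R_{H}/\sqrt{2}$ and $W\geq W_{H}/2$. To avoid losing these factors, we use
the complex Poynting theorem, which follows from Eqs. (\ref{ME}):
\begin{equation}
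{\rm div}\,{\rm Im}\,({\bf E}^{*}\times{\bf H})_{\perp}=Q-2|{\bf H}|^{2}.
\label{Poynting}
\end{equation}
Each term of the transverse flux contains a longitudinal component. With
$Q_{z}={\rm Re}\,(E_{z}^{*}D_{z})+|H_{z}|^{2}$, whose integral is $\theta N$,
\[
|({\bf E}^{*}\times{\bf H})_{\perp}|\leq
|E_{z}||{\bf H}_{\perp}|+|{\bf E}_{\perp}||H_{z}|
\leq\sqrt{Q_{z}Q/\varepsilon_{-}}\,.
\]
Multiply Eq. (\ref{Poynting}) by $r$ or $r^{2}$, integrate by parts, and apply the
Cauchy--Schwarz inequality (an infinite moment needs no estimate). The result is
\[
W_{H}-W\leq\ell,\qquad R_{H}^{2}-R^{2}\leq2\ell R,\qquad
\ell(\theta)\equiv\sqrt{\theta/(2\varepsilon_{-})},
\]
and the second relation implies $R_{H}\leq R+\ell$. The functions $R_{*}$ and
$W_{*}$ decrease with $\theta$, while $\ell$ increases. We may therefore replace
$\theta$ by any upper bound for it not exceeding $1$, in particular by $\nu$.

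This proves the main result. {\em In a medium satisfying Eq. (\ref{hyp}), every
(1+1)D or (2+1)D soliton obeys}
\begin{eqnarray}
R&\geq&\frac{\lambda}{2\pi}\max\left\{R_{*}(\nu)-\ell(\nu),\;
R_{*}(\nu)/\sqrt{2}\right\},  \label{mainR}\\
W&\geq&\frac{\lambda}{2\pi}\max\left\{W_{*}(\nu)-\ell(\nu),\;
W_{*}(\nu)/2\right\}.  \label{mainW}
\end{eqnarray}
The right-hand sides depend only on the medium and are positive by Eq.
(\ref{nubound}). Substituting $dM/(2\varepsilon_{-})$ for $\nu$ gives Eq.
(\ref{headline}), which is trivial if this quantity exceeds $1$. At a small
contrast, the resulting (2+1)D limits on $R$ in the CQ and saturable models are
approximately $0.52$ and $0.34$, in units of
$\lambda\sqrt{\varepsilon_{4}}/\varepsilon_{2}$.

Equation (\ref{K}) also excludes a magnetic field concentrated in a narrow core
whose moments are inflated by weak tails. For $d=2$, the sharp
Gagliardo--Nirenberg inequality \cite{Weinstein} reads
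$\int|{\bf H}_{\perp}|^{4}\leq(2/N_{T})K^{2}\|{\bf H}_{\perp}\|^{4}$, where
$N_{T}\approx11.70$ is the norm of the Townes soliton. A region of area $A$ can
thus contain at most the fraction $K\sqrt{2A/N_{T}}$ of $\|{\bf H}_{\perp}\|^{2}$.

\section{Solitons approaching the lower limit}

We now show that the ratio of the two sides of Eq. (\ref{headline}), and hence of
Eq. (\ref{mainR}), can be brought arbitrarily close to $1$ by exact solitons in
isotropic saturable media of type (A).

For $d=1$, take the TE soliton for $\varepsilon=\varepsilon_{0}+\zeta^{2}\ln(1+I)$,
and keep $\varepsilon$ constant above its peak intensity $I_{0}$. Then
$M\leq\zeta^{2}$, and the profile as a function of $\xi=\zeta x$ does not depend on
$\zeta$. By the first integral of section 3, $E/\sqrt{I_{0}}$ tends to
$\exp(-\xi^{2}/2)$ as $I_{0}\rightarrow\infty$. The tails are uniformly
exponential, as $|E^{\prime}/E|$ increases with $|\xi|$. Letting first
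$\zeta\rightarrow0$ and then $I_{0}\rightarrow\infty$, we get
$\zeta^{2}R^{2}\rightarrow1/2$, as required.

For $d=2$, a hybrid soliton is needed. We use the idea of Refs. \cite{Snyder}: a
mode of a linear waveguide is a soliton if the permittivity can be expressed as a
function of the mode's intensity.

Let $\chi(s)$ be smooth and nonincreasing, equal to $1$ for $s\leq0$, positive for
$s<1$, and zero for $s\geq1$. For large $L$, define the truncated parabolic well
$U(\rho)=\int_{0}^{\rho}2s\chi(s-L)\,ds$. Let $u(\rho)>0$ be the ground state of
$-\nabla_{\perp}^{2}+U$, with eigenvalue $\kappa$. As $L\rightarrow\infty$, $U$
increases to $\rho^{2}$, so $\kappa$ increases to the oscillator value $2$. The
function $\rho u^{\prime}$ vanishes at $0$ and $\infty$, and its derivative
$\rho(U-\kappa)u$ changes sign once, from negative to positive. Hence
$w=-u^{\prime}/u>0$ for $\rho>0$. It satisfies
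\[
w^{\prime}=w^{2}-w/\rho-(U-\kappa).
\]
If $w^{2}<U-\kappa$ at some point, then, $U$ being nondecreasing, $w$ would
subsequently fall to zero, which is impossible. Therefore
$w^{2}\geq\min(\rho,L)^{2}-2$. On each fixed bounded interval, $u/u(0)$ tends to
$\exp(-\rho^{2}/2)$ in $C^{2}$, and $w/\rho\rightarrow1$ uniformly. Since
$U^{\prime}\leq2\rho$, and $U^{\prime}=0$ for $\rho\geq L+1$, these two facts give
\begin{equation}
\sigma_{L}\equiv\sup_{\rho>0}\frac{U^{\prime}}{2w}\leq1+o(1),\qquad
\langle\rho^{2}\rangle_{u}\rightarrow1\qquad(L\rightarrow\infty),  \label{scalar}
\end{equation}
the average being taken with the weight $u^{2}$.

Next, fix $L$ and consider the waveguide
$\varepsilon=\varepsilon_{0}+\zeta^{2}[U(\infty)-U(\rho)]$, with $\rho=\zeta r$.
Put $n^{2}=\varepsilon_{0}+\zeta^{2}[U(\infty)-\kappa_{\zeta}]$. In the scaled
coordinates, the exact equation for the transverse field is
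\begin{equation}
-\nabla_{\perp}^{2}{\bf E}_{\perp}+U{\bf E}_{\perp}
-\nabla_{\perp}({\bf E}_{\perp}\cdot\nabla_{\perp}\ln\varepsilon)
=\kappa_{\zeta}{\bf E}_{\perp}.  \label{vector}
\end{equation}
Each of its solutions gives a solution of ME, with
$E_{z}=i\zeta\,{\rm div}(\varepsilon{\bf E}_{\perp})/(n\varepsilon)$. Indeed, the
vector $\nabla\times\nabla\times{\bf E}-\varepsilon{\bf E}$ then has zero
transverse part and zero divergence, so it vanishes.

We restrict Eq. (\ref{vector}) to the invariant class
${\bf E}_{\perp}=[f_{1}(\rho)\hat{\bf r}+if_{2}(\rho)\hat{\varphi}]e^{i\varphi}$,
where $\hat{\bf r},\hat{\varphi}$ are the polar unit vectors. At $\zeta=0$,
$\kappa$ is a simple isolated eigenvalue in this class, with
$f_{1}=f_{2}=u/\sqrt{2}$. The third term of Eq. (\ref{vector}) is a first-order
operator with smooth, compactly supported coefficients of order $\zeta^{2}$. Under
such a relatively bounded perturbation, a simple isolated eigenvalue and its
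eigenfunction persist and vary continuously \cite{Kato}. The eigenvalue stays real
because the equations for $f_{1,2}$ are real. By elliptic regularity, the
eigenfunction converges together with its derivatives as $\zeta\rightarrow0$. It
decays exponentially, uniformly in $\zeta$, since Eq. (\ref{vector}) has constant
coefficients for $\rho>L+1$.

The intensity $I=|{\bf E}|^{2}$ of this mode depends on $\rho$ only and tends to
$u^{2}$ in $C^{2}$. As $u^{\prime}<0$ for $\rho>0$ and $u^{\prime\prime}(0)<0$, for
small $\zeta$ the intensity strictly decreases on $[0,L+1]$ and stays below
$I(L+1)$ farther out, where $\varepsilon=\varepsilon_{0}$. So $\varepsilon$ is a
nondecreasing function of $I$, which we continue as a constant above $I(0)$. The
mode is an exact soliton of this medium. Moreover,
\[
I\frac{d\varepsilon}{dI}=\frac{\zeta^{2}U^{\prime}}{-I^{\prime}/I}
\leq\zeta^{2}[\sigma_{L}+o(1)],\qquad
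\varepsilon-G=\frac{1}{I}\int_{0}^{I}J\frac{d\varepsilon}{dJ}\,dJ,
\]
so that $M\leq\zeta^{2}[\sigma_{L}+o(1)]$. Finally,
$Q\rightarrow2\varepsilon_{0}u^{2}$, and
$\zeta^{2}R^{2}\rightarrow\langle\rho^{2}\rangle_{u}$. Letting $\zeta\rightarrow0$
and then $L\rightarrow\infty$, we find from Eq. (\ref{scalar}) that
$MR^{2}\leq1+o(1)$, while the bracket in Eq. (\ref{headline}) tends to $1$. This
proves the optimality for $d=2$.

The limiting profiles are Gaussian in both dimensions. Their values of
$K\langle r\rangle$, $(2\pi)^{-1/2}$ and $\sqrt{\pi}/2$, show that the constants
$c_{1}$ and $c_{2}$ in the bound for $W$ cannot be raised by more than $5\%$ and
$4\%$, respectively.

\section{The cutoff of the propagation constant}

If $\varepsilon(I)$ increases to a saturation value $\varepsilon_{+}$, the question
is settled by the elementary estimate (\ref{coarse}). Solitons of any polarization
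have $n^{2}<\varepsilon_{+}$, and Eqs. (\ref{unc}), applied to ${\bf H}$, give
\begin{equation}
R\geq\frac{d}{\sqrt{8(\varepsilon_{+}-n^{2})}},\qquad
W\geq\frac{c_{d}}{2\sqrt{\varepsilon_{+}-n^{2}}}.  \label{satcut}
\end{equation}
The cutoff cannot be lowered, as the TE solitons of section 3 have
$n^{2}=G(I_{0})\rightarrow\varepsilon_{+}$.

For competing nonlinearities, the NLS theory predicts the smaller cutoff
$\varepsilon_{\rm cr}=\max G$, about which Eq. (\ref{coarse}) says nothing. We will
establish it for arbitrary (2+1)D solitons of ME, with either law (A) or (B).
Suppose that $I\leq I_{\max}$ in the beam, and that on this range
\begin{equation}
\varepsilon\geq G\quad\mbox{for }I\leq I_{1},\qquad
(\varepsilon-\varepsilon_{\rm cr})^{2}\leq\Lambda(\varepsilon_{\rm cr}-G),
\label{compete}
\end{equation}
with some $I_{1}>0$ and $\Lambda$. The first condition means self-focusing at low
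intensities. Since $\varepsilon=G+IG^{\prime}$, the second holds whenever $G$ is
$C^{2}$ and attains its maximum only inside the range. Put
\begin{equation}
\Lambda_{1}=\Lambda+\varepsilon_{+}-\varepsilon_{-},\qquad
\eta=\frac{\Lambda_{1}}{\varepsilon_{-}}\left(1+
\frac{3\varepsilon_{+}}{\varepsilon_{-}}\sqrt{\frac{2I_{\max}}{I_{1}}}\right).
\label{eta}
\end{equation}
We assume $\eta<1$, which is true when a nonlinearity of a given shape is weak
enough. It suffices to consider $n^{2}\geq\varepsilon_{-}$. Then
$\delta\equiv\varepsilon_{\rm cr}-n^{2}$ satisfies
$|\delta|\leq\varepsilon_{+}-\varepsilon_{-}$.

In case (A), let $[f]=\int f$ and $I_{j}=|{\bf E}_{j}|^{2}$. In case (B), let
$[f]=2\int\overline{f}$ and $I_{j}={\cal E}_{j}^{2}$. The symbol $[f]_{>}$ means
that only the points with $I>I_{1}$ are included. Denote
$Z=\|\nabla_{\perp}E_{z}\|$.

The first equation (\ref{trans}) gives
$Z^{2}=\|{\bf H}_{\perp}\|^{2}-2nP+n^{2}\|{\bf E}_{\perp}\|^{2}$. For $d=2$, Eqs.
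(\ref{N}) and (\ref{virial}) give $nP=\int F=[GI]$. Using Eq. (\ref{power}), we
arrive at the identity
\begin{equation}
[(n^{2}-G)I_{\perp}]+[(\varepsilon-G)I_{z}]=Z^{2}.  \label{idA}
\end{equation}
Eliminating ${\bf g}$ from Eqs. (\ref{trans}), we also have
${\bf D}_{\perp}-n^{2}{\bf E}_{\perp}=in\nabla_{\perp}E_{z}
-i\hat{\bf z}\times\nabla_{\perp}H_{z}$. The two terms on the right are orthogonal
in $L^{2}$. With Bessel's inequality in case (B), this yields
\begin{equation}
n^{2}Z^{2}+\|\nabla_{\perp}H_{z}\|^{2}\leq[(\varepsilon-n^{2})^{2}I_{\perp}].
\label{idB}
\end{equation}

We will estimate the nonnegative quantity
\[
X=[(\varepsilon_{\rm cr}-G+|\delta|)I_{\perp}]+[(\varepsilon_{\rm cr}-G)I_{z}]_{>}
\]
in terms of itself. Dropping the nonnegative contribution of $I\leq I_{1}$ to the
second term of Eq. (\ref{idA}), we get
\begin{equation}
X\leq(\delta+|\delta|)\|{\bf E}_{\perp}\|^{2}+Z^{2}
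+[\,|\varepsilon-\varepsilon_{\rm cr}|I_{z}]_{>}.  \label{X}
\end{equation}
By Eq. (\ref{compete}) and the Cauchy--Schwarz inequality,
$(\varepsilon-n^{2})^{2}\leq(\Lambda+|\delta|)(\varepsilon_{\rm cr}-G+|\delta|)$.
Thus Eq. (\ref{idB}) implies
\begin{equation}
n^{2}Z^{2}+\|\nabla_{\perp}H_{z}\|^{2}\leq\Lambda_{1}X.  \label{Z}
\end{equation}
To bound the last term of Eq. (\ref{X}), multiply
$D_{z}=(i/n)\,{\rm div}\,{\bf D}_{\perp}$ by $|E_{z}|^{2}E_{z}^{*}$ and integrate by
parts. As $|{\bf D}_{\perp}|\leq\varepsilon_{+}\sqrt{2I_{\max}}$,
\[
\varepsilon_{-}\int|E_{z}|^{4}\leq
\frac{3}{n}\int|E_{z}|^{2}|\nabla_{\perp}E_{z}||{\bf D}_{\perp}|
\leq\frac{3\varepsilon_{+}\sqrt{2I_{\max}}}{n}\,Z\left(\int|E_{z}|^{4}\right)^{1/2}.
\]
In both cases $[I_{z}^{2}]\leq\int|E_{z}|^{4}$. In addition, Eq. (\ref{compete})
gives $[(\varepsilon-\varepsilon_{\rm cr})^{2}]_{>}\leq\Lambda X/I_{1}$. Combining
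these estimates with Eq. (\ref{Z}), we find
\[
[\,|\varepsilon-\varepsilon_{\rm cr}|I_{z}]_{>}\leq
\sqrt{\frac{\Lambda X}{I_{1}}}\;
\frac{3\varepsilon_{+}\sqrt{2I_{\max}}}{n\varepsilon_{-}}\,Z
\leq\frac{3\varepsilon_{+}}{\varepsilon_{-}}\sqrt{\frac{2I_{\max}}{I_{1}}}\;
\frac{\Lambda_{1}X}{n^{2}}.
\]
The last two terms of Eq. (\ref{X}) therefore add up to at most $\eta X$, and
$(1-\eta)X\leq(\delta+|\delta|)N/\varepsilon_{-}$.

On the other hand, $D_{z}=i\,{\rm div}\,{\bf g}$ and
$H_{z}=-i\,{\rm curl}\,{\bf E}_{\perp}$. Integration by parts and Eq. (\ref{Z})
give
\[
a+b\leq Z\|{\bf H}_{\perp}\|+\|\nabla_{\perp}H_{z}\|\,\|{\bf E}_{\perp}\|
\leq\sqrt{2\Lambda_{1}XN/\varepsilon_{-}}\,.
\]
If $\delta\leq0$, it follows that $X=0$ and $\theta=0$, which was excluded in
section 4. We conclude that, {\em for $\eta<1$, every (2+1)D soliton satisfies}
\begin{equation}
n^{2}<\varepsilon_{\rm cr},\qquad
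\theta\leq\frac{2}{\varepsilon_{-}}
\sqrt{\frac{\Lambda_{1}(\varepsilon_{\rm cr}-n^{2})}{1-\eta}}\,.  \label{cutoff}
\end{equation}
By Eqs. (\ref{RH}), $R$ and $W$ diverge at the cutoff at least as
$(\varepsilon_{\rm cr}-n^{2})^{-1/4}$. This exponent is not claimed to be optimal.

For the CQ model, take the whole range in which the nonlinear correction is
nonnegative, $I_{\max}=\varepsilon_{2}/\varepsilon_{4}$. With
$I_{1}=3\varepsilon_{2}/(4\varepsilon_{4})$, $t=I/I_{1}$, and
$\Delta\varepsilon=\varepsilon_{+}-\varepsilon_{0}=\varepsilon_{2}^{2}/(4\varepsilon_{4})$,
we have
\[
\varepsilon_{\rm cr}=\varepsilon_{0}+\frac{3}{4}\Delta\varepsilon,\quad
G=\varepsilon_{\rm cr}-\frac{3}{4}\Delta\varepsilon(1-t)^{2},\quad
\varepsilon=\varepsilon_{\rm cr}-\frac{3}{4}\Delta\varepsilon(1-t)(1-3t).
\]
Thus $\Lambda=27\Delta\varepsilon/4$, and $\eta<0.94$ for
$\Delta\varepsilon\leq0.02\,\varepsilon_{0}$, i.e., for relative index changes up to
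about $1\%$. In case (A) the cutoff (\ref{cutoff}) is exact. The (2+1)D TE equation
is the stationary NLS equation for vortices of unit charge, which have solutions
for all $\varepsilon_{0}<n^{2}<\varepsilon_{\rm cr}$ \cite{Warchall}. These lie in
the chosen range, since $\varepsilon>n^{2}$ at the intensity maximum.

At a large contrast, the second part of the conjecture can fail. Consider (1+1)D TM
waves in the CQ medium (A), with real $E_{x}$, $H_{y}=H$, and $p=-iE_{z}$. Equations
(\ref{trans}) and (\ref{long}) reduce to
\begin{equation}
H^{\prime}=\varepsilon p,\qquad p^{\prime}=(n^{2}/\varepsilon-1)H,\qquad
\varepsilon E_{x}=nH,\qquad I=E_{x}^{2}+p^{2}.  \label{TM}
\end{equation}
The known first integral for TM waves \cite{Joseph} is $T_{xx}$, which vanishes for
a soliton. This condition can be written as
\begin{equation}
VE_{x}^{2}=Gp^{2},\qquad V=(2\varepsilon-G)\left(1-\frac{\Gamma}{n^{2}}\right),
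\qquad\Gamma(I)=\frac{\varepsilon^{2}}{2\varepsilon-G}.  \label{loop}
\end{equation}
Writing $\varepsilon_{I}=d\varepsilon/dI$, we have
\[
\frac{d\Gamma}{dI}=
\frac{\varepsilon(\varepsilon-G)(\varepsilon+2I\varepsilon_{I})}{I(2\varepsilon-G)^{2}},
\qquad
\varepsilon+2I\varepsilon_{I}=\varepsilon_{0}+\frac{3}{4}\Delta\varepsilon(12t-15t^{2}).
\]
Let $\Delta\varepsilon>4\varepsilon_{0}/9$. Then $\varepsilon+2I\varepsilon_{I}$
changes sign at some $I_{f}<I_{1}$. Consequently, $\Gamma$ increases on $(0,I_{f})$
and decreases on $(I_{f},I_{1})$, so that
$\Gamma(I_{f})>\Gamma(I_{1})=\varepsilon_{\rm cr}$.

In the region $I<I_{f}$, the derivative
$\partial(\varepsilon E_{x})/\partial E_{x}=\varepsilon+2E_{x}^{2}\varepsilon_{I}$ is
positive, and Eqs. (\ref{TM}) form a smooth system for $(H,p)$. Take $I_{0}<I_{f}$
and $n^{2}=\Gamma(I_{0})$. Equation (\ref{loop}) defines a loop through the origin,
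$E_{x}^{2}=GI/(V+G)$, $p^{2}=VI/(V+G)$, with $0\leq I\leq I_{0}$. The loop contains
no other rest point, because $p=0$ only at $I=I_{0}$, where
$\varepsilon-n^{2}=\varepsilon(\varepsilon-G)/(2\varepsilon-G)>0$. It is therefore a
soliton, whose peak we place at $x=0$. The family cannot be continued to
$I_{f}<I_{0}\leq I_{1}$, since $V(I_{f})$ would then be negative, in contradiction
with Eq. (\ref{loop}).

To estimate the width, set $\psi=-p/H$. Equations (\ref{TM}) and (\ref{loop}) give
\[
\frac{H^{\prime}}{H}=-\varepsilon\psi,\qquad
\psi^{2}=\frac{n^{2}V}{\varepsilon^{2}G},\qquad
\psi^{\prime}=\frac{n^{2}(\varepsilon-G)(V+G)}{\varepsilon^{2}G}
\geq\frac{n^{2}(\varepsilon-G)}{\varepsilon^{2}}.
\]
Let $I_{0}\rightarrow I_{f}$. For $x>0$, $\psi^{\prime}$ is bounded away from zero as
long as $I\geq I_{f}/2$, and $\psi$ itself is bounded away from zero when
$I\leq I_{f}/2$. Hence $C_{1}\min(x,1)\leq\psi\leq C_{2}$, with positive constants
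independent of $I_{0}$. The density
$Q=H^{2}(1+n^{2}/\varepsilon+\varepsilon\psi^{2})$ is comparable to $H^{2}$, so $R$
and $W$ remain bounded. Thus, {\em for
$\varepsilon_{2}^{2}>16\,\varepsilon_{0}\varepsilon_{4}/9$, the TM family extends
beyond the TE cutoff and terminates at $n^{2}=\Gamma(I_{f})$ with a finite width.}

\section{Conclusion}

We have proved that solitons of the full Maxwell equations have a minimum width in
all lossless local media with a positive bounded permittivity, in the sense of Eq.
(\ref{hyp}), irrespective of their polarization and symmetry. The reason is that the
balance of transverse stresses limits the energy of the longitudinal fields, which
in turn controls the gradient of the transverse magnetic field. The limit is set by
the constant $M$ of Eq. (\ref{M}). Its coefficient is optimal in both dimensions and
is approached by nearly Gaussian solitons in nearly logarithmic media. For (1+1)D TE
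solitons in self-focusing media, $M<\infty$ is also necessary for a minimum width.

The cutoff with a diverging width is less universal. It holds for all polarizations
under monotonic saturation, and for all (2+1)D solitons under weak competing
nonlinearities, but it fails for TM solitons in a strongly nonlinear CQ medium. We
have not determined the best nonparaxial factor in Eq. (\ref{headline}) at a large
contrast. For competing nonlinearities, the cutoff also remains open for (2+1)D
solitons with $\eta\geq1$ and for (1+1)D solitons of mixed polarization. Stability was
not considered; the bounds apply equally to stable and unstable solitons.

\end{document}
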